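\documentclass{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\high}{high}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title{The Horn problem for nonhomogeneous tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tube of rank $r$ is the category of nilpotent representations of an oriented cycle with $r$ vertices. For $r=1$, the triples of objects which fit in a short exact sequence are described by Horn's inequalities; they have the saturation property and can be recognized in polynomial time. We show that the situation is entirely different for every fixed $r\geq 2$. Recognizing these triples is NP-complete, and every semigroup of positive integers occurs as the set of all $m$ for which there is an exact sequence $0\to A^m\to B^m\to C^m\to 0$, for suitable objects $A,B,C$.
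\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $R$ is a discrete valuation ring with uniformizer $t$ and residue field $k$. The \emph{tube} $\TT_r$ of rank $r$ is the category of diagrams
$$M_0\to M_1\to\cdots\to M_{r-1}\to M_0$$
of $R$-modules of finite length in which any $r$ consecutive arrows compose to multiplication by $t$. For $R=k[[t]]$, these are the finite dimensional nilpotent representations of the cyclic quiver with $r$ vertices. We call a triple $(A,B,C)$ of objects \emph{exact} if there is a short exact sequence $0\to A\to B\to C\to 0$. Writing $M^m$ for the direct sum of $m$ copies of $M$, we put
$$\Sigma(A,B,C)=\{m\geq 1\mid (A^m,B^m,C^m)\text{ is exact}\}.$$
This set is closed under addition. The \emph{Horn problem} for $\TT_r$ asks for a description of the exact triples. In rank one, objects are classified by partitions and the answer is well known (see \cite{Fulton00} for a survey).

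\begin{theorem}\label{theorem:RankOne}
Let $A,B,C$ be objects of $\TT_1$, of types $\lambda,\nu,\mu$ respectively.
\begin{itemize}
\item The triple $(A,B,C)$ is exact if and only if the Littlewood--Richardson coefficient $c_{\lambda\mu}^\nu$ is nonzero \cite{Klein68}, if and only if $|\nu|=|\lambda|+|\mu|$ and Horn's inequalities hold \cite{Klyachko98, KnutsonTao99}.
\item The set $\Sigma(A,B,C)$ is either empty or consists of all positive integers \cite{KnutsonTao99}.
\item Exactness can be decided in polynomial time \cite{DeLoeraMcAllister06, MulmuleyNarayananSohoni12}.
\end{itemize}
\end{theorem}

The second statement is the saturation theorem of Knutson and Tao, applied to the conjugate partitions. We will show that none of the three statements has an analogue in any tube of higher rank. The reason is that a single such tube contains all exact cover problems, together with their fractional versions (Theorem \ref{theorem:Universal} below).

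\begin{theorem}\label{theorem:Introduction}
Fix $r\geq 2$. Given nonempty sets $T_1,\ldots,T_q$ with union $\{1,\ldots,p\}$, one can construct in polynomial time objects $A,B,C$ of $\TT_r$ such that the following are equivalent for every $m\geq 1$:
\begin{enumerate}
\item the triple $(A^m,B^m,C^m)$ is exact,
\item there are integers $x_1,\ldots,x_q\geq 0$ such that $\sum_{j:\,a\in T_j}x_j=m$ for all $a\in\{1,\ldots,p\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corollary:Introduction}
Fix $r\geq 2$.
\begin{enumerate}
\item It is NP-complete to decide whether a triple of objects of $\TT_r$ is exact.
\item Every set of positive integers which is closed under addition equals $\Sigma(A,B,C)$ for some objects $A,B,C$ of $\TT_r$.
\end{enumerate}
\end{corollary}

Here an object is given by the list of its indecomposable summands, with lengths written in unary. Part (2) does not depend on any assumption from complexity theory. It shows that the exact triples cannot be defined by homogeneous linear inequalities and congruences in the multiplicities of the indecomposables, and that there is no saturation factor (Remark \ref{remark:NoInequalities}). Since the rank is fixed, the results carry over to each individual category containing a nonhomogeneous tube, such as the representations of a Euclidean quiver with at least three vertices (Remark \ref{remark:OtherCategories}).

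When $k$ is finite, a triple is exact precisely when the corresponding structure constant of the Hall algebra is nonzero. For cyclic quivers these constants are given by polynomials in $|k|$ \cite{Guo95, Hubery10, Ringel93}. Exactness can also be expressed by products of parahoric double cosets (see \S\ref{subsection:Lattices}). Haines \cite{Haines23} constructed cellular pavings of the associated convolution fibers, which give positive formulas for the structure constants but no efficient test for their vanishing. For maximal parahoric subgroups of $\GL_N$ one is back in rank one, and Kapovich, Leeb and Millson \cite{KapovichLeebMillson08} extended this case to other groups, up to a saturation factor. Chindris \cite{Chindris08} extended Horn's inequalities and saturation to long exact sequences in $\TT_1$. To our knowledge, both the saturation question and the complexity of the Horn problem were open for every $r\geq 2$. Negative results are known for other generalizations of the Littlewood--Richardson coefficients: positivity of Kronecker coefficients is NP-hard \cite{IkenmeyerMulmuleyWalter17}, and saturation fails for Schubert coefficients \cite{PakRobichaux26}.

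A perpendicular subcategory reduces Theorem \ref{theorem:Introduction} to the case $r=2$, which is proved in three steps. First (Proposition \ref{proposition:Filtration}), we encode a filtration with any number of prescribed factors by a single short exact sequence. This is modelled on the standard way of writing a Kostka number as a Littlewood--Richardson coefficient, as used in \cite{Narayanan06}. Second (Proposition \ref{proposition:Linear}), we choose the factors so that the filtration has to split at one of the two vertices. What remains is a pair of subspaces, one in the socle and one in the top of an $R$-module. The lengths of the cyclic summands filter the socle and the top in opposite directions, so the two subspaces give rise to two different flow problems on the same set of points. Third (Proposition \ref{proposition:Cover}), we let one flow assign values to the variables and the other one check the equations. This last step is in the spirit of the hardness proof for two-commodity flows in \cite{EvenItaiShamir76}.

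\section{Preliminaries}

\subsection{Conventions}

Modules of finite length do not change under completion, so we may assume that $R$ is complete. Its field of fractions is denoted by $K$. For an $R$-module $N$, we write $N[t^\lambda]$ for the kernel of $t^\lambda$ on $N$. A \emph{filtration of $M$ with factors $U_1,\ldots,U_n$} is a chain of subobjects
$$0=M^{(0)}\subseteq M^{(1)}\subseteq\cdots\subseteq M^{(n)}=M$$
with $M^{(i)}/M^{(i-1)}\cong U_i$. The order of the factors is part of the data.

\subsection{Tubes}

Dropping the finite length condition in the definition of $\TT_r$, one obtains the modules over the basic hereditary $R$-order $\Lambda$ in the algebra of $r\times r$ matrices over $K$ (see \cite[\S39]{Reiner75}). We use the following standard facts. There is one simple module $S_a$ for each vertex $a\in\{0,\ldots,r-1\}$, and it has a projective cover $P(a)$. Finitely generated projective $\Lambda$-modules are free over $R$, and their submodules are again projective. The category $\TT_r$ is a Krull--Schmidt category whose indecomposable objects are the nonzero proper quotients of the modules $P(a)$. These are uniserial, and are determined by their top and their length.

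In algorithmic statements, an object of $\TT_r$ is given by the list of the tops and lengths of its indecomposable summands, the lengths being written in unary. Such a list makes sense for every $R$.

\subsection{Perpendicular subcategories}

An object of $\TT_2$ will be written as $M=(M_0,M_1,\alpha,\beta)$, where $\alpha:M_0\to M_1$ and $\beta:M_1\to M_0$. For $r\geq 2$, let $\iota M$ be the object
$$M_0\stackrel{\alpha}{\longrightarrow}M_1\stackrel{1}{\longrightarrow}\cdots\stackrel{1}{\longrightarrow}M_1\stackrel{\beta}{\longrightarrow}M_0$$
of $\TT_r$. The functor $\iota$ identifies $\TT_2$ with the subcategory right perpendicular to $S_1,\ldots,S_{r-2}$, in the sense of \cite{GeigleLenzing91}.

\begin{lemma}\label{lemma:Perpendicular}
For all objects $A,B,C$ of $\TT_2$, we have $\Sigma(\iota A,\iota B,\iota C)=\Sigma(A,B,C)$.
\end{lemma}

\begin{proof}
The functor $\iota$ is additive and fully faithful. It preserves and reflects exact sequences, since exactness is checked at each vertex.
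\end{proof}

\subsection{Leading terms}\label{subsection:Leading}

Let $V=V_1\oplus\cdots\oplus V_n$ be a finite dimensional $k$-vector space. A function $h:\{1,\ldots,n\}\to\bZ$ defines a grading on $V$ in which $V_i$ has degree $h(i)$. The \emph{$h$-leading term} of a nonzero vector is its nonzero homogeneous component of highest degree. For a subspace $X\subseteq V$, let $\gr^hX$ be the span of the $h$-leading terms of its nonzero elements. This is the associated graded space of $X$ for the filtration by degree, so that $\dim\gr^hX=\dim X$.

\begin{lemma}\label{lemma:Leading}
\begin{enumerate}
\item If $X$ is spanned by vectors whose $h$-leading terms are linearly independent, then these terms form a basis of $\gr^hX$.
\item For any two functions $h,h'$, every subspace $X$ has a basis whose $h$-leading terms form a basis of $\gr^hX$ and whose $h'$-leading terms form a basis of $\gr^{h'}X$.
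\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows by counting dimensions. The second holds because two flags in a finite dimensional vector space admit a common adapted basis.
\end{proof}

\section{Filtrations and short exact sequences}

In this section $r$ is arbitrary. Let $U_1,\ldots,U_n$ be objects of $\TT_r$, and choose $L\geq 1$ such that $t^LU_i=0$ for all $i$. Let $P_i\to U_i$ be a projective cover and $Q_i$ its kernel, so that $t^LP_i\subseteq Q_i$. We put $\kappa_i=(n-i)L$ for $0\leq i\leq n$, and
\begin{equation}\label{equation:BC}
B=\bigoplus_{i=1}^n P_i/t^{\kappa_i}Q_i,\qquad C=\bigoplus_{i=1}^n P_i/t^{\kappa_i}P_i.
\end{equation}

\begin{proposition}\label{proposition:Filtration}
Let $A$ be an object of $\TT_r$ and let $m\geq 1$. The triple $(A^m,B^m,C^m)$ is exact if and only if $A^m$ has a filtration with factors $U_1^m,\ldots,U_n^m$.
\end{proposition}

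\begin{proof}
Replacing each $U_i$ by $U_i^m$ replaces $B$ and $C$ by $B^m$ and $C^m$. We may therefore assume that $m=1$.

Suppose that $A$ is the kernel of an epimorphism $B\to C$, and put $A^{(i)}=A\cap t^{\kappa_i}B$. Then $A^{(n)}=A$, and $A^{(0)}=0$ since $t^{nL}B=0$. The map $t^{\kappa_i}B\to t^{\kappa_i}C$ is surjective with kernel $A^{(i)}$, so we obtain exact sequences
\begin{equation}\label{equation:Layers}
0\to A^{(i)}/A^{(i-1)}\to t^{\kappa_i}B/t^{\kappa_i+L}B\to t^{\kappa_i}C/t^{\kappa_i+L}C\to 0.
\end{equation}
We compute the last two terms summand by summand. For $j<i$ we have $\kappa_j\geq\kappa_i+L$, and the $j$-th summands of $B$ and $C$ both contribute $P_j/t^LP_j$. The $i$-th summands contribute $U_i$ and $0$, respectively. For $j>i$, the $j$-th summands are annihilated by $t^{\kappa_i}$. Hence the last two terms of \eqref{equation:Layers} are $W\oplus U_i$ and $W$, where $W=\bigoplus_{j<i}P_j/t^LP_j$. As $W$ is projective over $\Lambda/t^L\Lambda$, the sequence splits, and the Krull--Schmidt theorem gives $A^{(i)}/A^{(i-1)}\cong U_i$.

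Conversely, suppose that $A$ has a filtration with factors $U_1,\ldots,U_n$. Write $P=\bigoplus_iP_i$ and $P_{\leq j}=\bigoplus_{i\leq j}P_i$. Lifting each $P_i\to U_i$ to a map $P_i\to A^{(i)}$ gives an epimorphism $P\to A$ which maps $P_{\leq j}$ onto $A^{(j)}$. Let $Q$ be its kernel. Projection onto $P_j$ yields exact sequences
$$0\to Q\cap P_{\leq j-1}\to Q\cap P_{\leq j}\to Q_j\to 0,$$
which split because $Q_j$ is projective. A choice of sections gives an isomorphism $\bigoplus_jQ_j\to Q$, and this extends to an automorphism $g$ of $K\otimes_RP$. The components $g_{ij}:K\otimes_RP_j\to K\otimes_RP_i$ satisfy $g_{jj}=1$, and $g_{ij}=0$ for $i>j$. Moreover,
$$t^Lg_{ij}(P_j)\subseteq g_{ij}(Q_j)\subseteq P_i.$$

Let $\Delta$ be the automorphism of $K\otimes_RP$ which is multiplication by $t^{\kappa_i}$ on the $i$-th summand. The components of $\Delta g\Delta^{-1}$ are $t^{(j-i)L}g_{ij}$. Thus $\Delta g\Delta^{-1}$ is unitriangular and maps $P$ into $P$, so that it restricts to an automorphism of $P$. It carries $\bigoplus_it^{\kappa_i}Q_i$ onto $\Delta Q$, and hence $B\cong P/\Delta Q$. The required exact sequence is
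$$0\to\Delta P/\Delta Q\to P/\Delta Q\to P/\Delta P\to 0,$$
whose outer terms are isomorphic to $A$ and $C$.
\end{proof}

\section{The tube of rank two}

\subsection{Description of the objects}

For $\ell\geq 1$ and $\varepsilon,\delta\in\{0,1\}$, let $U(\ell;\varepsilon,\delta)$ be the object of $\TT_2$ given by
$$M_0=R/t^\ell R,\qquad M_1=t^{1-\delta}R/t^{\ell+1-\varepsilon}R,$$
where $\alpha$ is multiplication by $t$ and $\beta$ is induced by the inclusion into $R$. We have
$$\dim_k\ker\alpha=\varepsilon,\qquad\dim_k(\beta M_1/tM_0)=\delta.$$
This object is indecomposable, with top $S_\delta$ and length $2\ell-\varepsilon+\delta$. Comparing tops and lengths, we see that the objects $U(\ell;\varepsilon,\delta)$ together with $S_1$ form a complete list of the indecomposables, without repetitions.

For an object $M$ and $\lambda\geq 1$, consider the $k$-vector space
$$H_\lambda(M)=M_0[t^\lambda]\big/\bigl(M_0[t^{\lambda-1}]+t(M_0[t^{\lambda+1}])\bigr).$$
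Let $H'_\lambda(M)$ and $H''_\lambda(M)$ be the images in $H_\lambda(M)$ of
$$\{x\in M_0[t^\lambda]\mid\alpha(t^{\lambda-1}x)=0\}\qquad\text{and}\qquad M_0[t^\lambda]\cap\beta M_1,$$
respectively.

\begin{lemma}\label{lemma:Invariants}
Let $\mu_{\varepsilon\delta}$ be the multiplicity of $U(\lambda;\varepsilon,\delta)$ as a direct summand of $M$. Then
\begin{align*}
\dim H_\lambda(M)&=\mu_{00}+\mu_{01}+\mu_{10}+\mu_{11}, & \dim H'_\lambda(M)&=\mu_{10}+\mu_{11},\\
\dim\bigl(H'_\lambda(M)\cap H''_\lambda(M)\bigr)&=\mu_{11}, & \dim H''_\lambda(M)&=\mu_{01}+\mu_{11}.
\end{align*}
These dimensions, for all $\lambda$, together with the length of $M$ determine $M$ up to isomorphism.
\end{lemma}

\begin{proof}
All four spaces are additive functors of $M$. The functor $H_\lambda$ vanishes on $S_1$ and on $U(\ell;\varepsilon,\delta)$ for $\ell\neq\lambda$. On $U(\lambda;\varepsilon,\delta)$, the functors $H_\lambda,H'_\lambda,H''_\lambda$ have dimensions $1,\varepsilon,\delta$. This proves the formulas. They determine all multiplicities except that of $S_1$, which is then determined by the length.
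\end{proof}

\subsection{Pairs of subspaces}

Fix $m\geq 1$ and positive integers $\ell_1,\ldots,\ell_n$. We call $\ell_i$ the \emph{weight} of the index $i$. Let $F=\bigoplus_{i=1}^nF_i$ with $F_i=R^m$, and let $D:F\to F$ be multiplication by $t^{\ell_i}$ on $F_i$. We write
$$V=F/tF=\bigoplus_{i=1}^nV_i,\qquad V^\lambda=\bigoplus_{i:\,\ell_i=\lambda}V_i,$$
and use $F_{\leq i}$ and $V_{\leq i}$ for the sums of the first $i$ summands. For a subspace $X\subseteq V$, define
\begin{itemize}
\item $\last_iX$ to be the projection to $V_i$ of $X\cap V_{\leq i}$,
\item $\low_\lambda X$ to be the projection to $V^\lambda$ of $X\cap\bigoplus_{\lambda'\geq\lambda}V^{\lambda'}$,
\item $\high_\lambda X$ to be the projection to $V^\lambda$ of $X\cap\bigoplus_{\lambda'\leq\lambda}V^{\lambda'}$.
\end{itemize}
These are the homogeneous components of $\gr^hX$ for $h(i)=i$, for $h(i)=-\ell_i$, and for $h(i)=\ell_i$, respectively.

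Let $M$ be an object of $\TT_2$ with $M_0=F/DF$. Then $M_0/tM_0=V$, and $t^{-1}D$ induces an isomorphism $V\to M_0[t]$. Since $\beta\alpha=t$, we have $\ker\alpha\subseteq M_0[t]$ and $tM_0\subseteq\beta M_1$. We may thus regard
$$X=\ker\alpha\qquad\text{and}\qquad Y=\beta M_1/tM_0$$
as subspaces of $V$. We call $(X,Y)$ the \emph{pair of $M$}.

\begin{lemma}\label{lemma:Pair}
In this situation, there is an isomorphism $H_\lambda(M)\cong V^\lambda$ which maps $H'_\lambda(M)$ onto $\low_\lambda X$ and $H''_\lambda(M)$ onto $\high_\lambda Y$.
\end{lemma}

\begin{proof}
An element $x\in M_0[t^\lambda]$ has components $t^{\max(\ell_i-\lambda,0)}y_i$, where the $y_i\in F_i$ are arbitrary. Let $\bar y_i\in V_i$ be the class of $y_i$. The isomorphism sends the class of $x$ to $\sum_{\ell_i=\lambda}\bar y_i$. The element $t^{\lambda-1}x$ of $M_0[t]$ corresponds to $\sum_{\ell_i\geq\lambda}\bar y_i$, while the class of $x$ in $M_0/tM_0$ is $\sum_{\ell_i\leq\lambda}\bar y_i$. Hence $\alpha(t^{\lambda-1}x)=0$ if and only if the first of these sums lies in $X$, and $x\in\beta M_1$ if and only if the second lies in $Y$.
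\end{proof}

\subsection{Filtrations which split at a vertex}

We now consider objects
\begin{equation}\label{equation:UA}
U_i=U(\ell_i;\varepsilon_i,\delta_i),\qquad A=\bigoplus_{i=1}^nU(\ell_i;\varepsilon'_i,\delta'_i),\qquad\text{where }\sum_i\varepsilon_i=\sum_i\varepsilon'_i\text{ and }\sum_i\delta_i=\sum_i\delta'_i.
\end{equation}

\begin{proposition}\label{proposition:Linear}
The object $A^m$ has a filtration with factors $U_1^m,\ldots,U_n^m$ if and only if there are subspaces $X,Y\subseteq V$ satisfying the following conditions.
\begin{enumerate}
\item[(F1)] For every $i$, we have $\dim\last_iX=m\varepsilon_i$ and $\dim\last_iY=m\delta_i$.
\item[(F2)] For every $\lambda$, we have
$$\dim\low_\lambda X=m\sum_{\ell_i=\lambda}\varepsilon'_i,\qquad\dim\high_\lambda Y=m\sum_{\ell_i=\lambda}\delta'_i,\qquad\dim(\low_\lambda X\cap\high_\lambda Y)=m\sum_{\ell_i=\lambda}\varepsilon'_i\delta'_i.$$
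\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $M=A^m$ has such a filtration. We first show that it splits at the vertex $0$; this is an easy case of Miyata's theorem \cite{Miyata67}. Put $N_i=F_i/t^{\ell_i}F_i$ and $N=\bigoplus_iN_i$. There are exact sequences
$$0\to\Hom_R(N,M_0^{(i-1)})\to\Hom_R(N,M_0^{(i)})\to\Hom_R(N,N_i).$$
As $M_0\cong N$, counting lengths shows that the last map is surjective for every $i$. Since $N_i$ is a direct summand of $N$, the epimorphism $M_0^{(i)}\to N_i$ splits. We may therefore identify $M_0$ with $F/DF$ in such a way that $M_0^{(i)}=F_{\leq i}/DF_{\leq i}$ for all $i$.

Let $(X,Y)$ be the pair of $M$. Condition (F2) holds by Lemmas \ref{lemma:Invariants} and \ref{lemma:Pair}. If $\varepsilon_i=0$, then $\alpha$ is injective on $M^{(i)}/M^{(i-1)}$, and so $\last_iX=0$. If $\delta_i=1$, then $\beta$ is surjective on $M^{(i)}/M^{(i-1)}$, and so $\last_iY=V_i$. Thus
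$$\dim\last_iX\leq m\varepsilon_i,\qquad\dim\last_iY\geq m\delta_i$$
for all $i$. The left hand sides add up to $\dim X=m\sum_i\varepsilon'_i$ and $\dim Y=m\sum_i\delta'_i$, respectively. By \eqref{equation:UA} all these inequalities are equalities, which is (F1).

Conversely, let $X,Y$ satisfy (F1) and (F2), and let $\widetilde X,\widetilde Y\subseteq F$ be their preimages. We have $tDF\subseteq D\widetilde X\subseteq DF\subseteq tF\subseteq\widetilde Y$. Hence there is an object $M$ with
$$M_0=F/DF,\qquad M_1=\widetilde Y/D\widetilde X,$$
in which $\alpha$ is multiplication by $t$ and $\beta$ is induced by the inclusion. The pair of $M$ is $(X,Y)$. Since $D\widetilde X\cap F_{\leq i}=D(\widetilde X\cap F_{\leq i})$, we obtain subobjects $M^{(i)}$ by putting
$$M^{(i)}_0=F_{\leq i}/DF_{\leq i},\qquad M^{(i)}_1=(\widetilde Y\cap F_{\leq i})/D(\widetilde X\cap F_{\leq i}).$$
By (F1), the projections of $\widetilde X\cap F_{\leq i}$ and $\widetilde Y\cap F_{\leq i}$ to $F_i$ are $t^{1-\varepsilon_i}F_i$ and $t^{1-\delta_i}F_i$. It follows that $M^{(i)}/M^{(i-1)}\cong U_i^m$. In particular, $M$ has length $m\sum_i(2\ell_i-\varepsilon_i+\delta_i)$, which is also the length of $A^m$. Condition (F2) and Lemmas \ref{lemma:Invariants} and \ref{lemma:Pair} now give $M\cong A^m$.
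\end{proof}

\section{Exact covers}\label{section:Covers}

Let $T_1,\ldots,T_q$ be nonempty sets with union $\{1,\ldots,p\}$. We denote by $d_a\geq 1$ the number of $j$ such that $a\in T_j$.

\begin{definition}
An \emph{exact $m$-cover} is a sequence $x_1,\ldots,x_q$ of nonnegative integers such that $\sum_{j:\,a\in T_j}x_j=m$ for all $a\in\{1,\ldots,p\}$.
\end{definition}

We will choose the data in \eqref{equation:UA}, independently of $m$, such that (F1) and (F2) can be satisfied precisely when there is an exact $m$-cover.

\subsection{Construction}\label{subsection:Construction}

A \emph{cell} is a triple $c=(j,a,\sigma)$, where $a\in T_j$ and $\sigma\in\{+,-\}$. It is called positive or negative according to $\sigma$. We introduce the following indices:
\begin{itemize}
\item two indices $e_c$ and $f_c$ for every cell $c$,
\item two indices $w_j$ and $z_j$ for every $j\in\{1,\ldots,q\}$,
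\item for every pair $(a,\sigma)$, a further $s_{a,\sigma}$ indices said to be \emph{of type $u$} and $s_{a,\sigma}$ indices said to be \emph{of type $v$}, where $s_{a,+}=d_a-1$ and $s_{a,-}=1$.
\end{itemize}
The \emph{block} $j$ consists of $w_j$, $z_j$, and the indices of all cells $(j,\ast,\ast)$. The \emph{band} $(a,\sigma)$ consists of the indices of type $u$ and $v$ belonging to $(a,\sigma)$, and the indices of all cells $(\ast,a,\sigma)$.

We identify the set of indices with $\{1,\ldots,n\}$ by listing them in the following order. First come all indices of type $u$, then the blocks $1,\ldots,q$, and finally all indices of type $v$. Inside the block $j$, the order is
$$w_j,\qquad\text{the positive cells by increasing $a$},\qquad\text{the negative cells by increasing $a$},\qquad z_j,$$
where a cell $c$ is listed as $e_c$ followed by $f_c$.

Next we assign the weights $1,\ldots,L$, each of which is used. The two indices of a cell $c$ receive the same weight $\ell_c$, and otherwise the weights are distinct. By increasing weight, we take first all $w_j$, then the bands
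$$(1,-),\ldots,(p,-),\ (1,+),\ldots,(p,+),$$
and finally all $z_j$. Inside a band, we take by increasing weight
$$\text{the indices of type $v$},\qquad\text{the cells by increasing $j$},\qquad\text{the indices of type $u$}.$$
Orders which have not been specified are arbitrary. We record three consequences of these choices.
\begin{enumerate}
\item[(O1)] Of two cells of the same sign in one block, the later one has the greater weight.
\item[(O2)] In a block, every negative cell is later, and has smaller weight, than every positive cell.
\item[(O3)] Of two cells in one band, the later one has the greater weight.
\end{enumerate}

The remaining data are given by the following table.
$$\begin{array}{c|cccccc}
i & e_c & f_c & w_j & z_j & \text{type }u & \text{type }v\\ \hline
(\varepsilon_i,\delta_i) & (1,1) & (0,0) & (0,0) & (1,0) & (0,0) & (0,1)\\
(\varepsilon'_i,\delta'_i) & (1,0) & (0,1) & (1,0) & (0,0) & (0,1) & (0,0)
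\end{array}$$
The two equalities in \eqref{equation:UA} hold. If $d=\sum_j|T_j|$, then $n=6d+2q$ and $L=4d+2q$.

For these data, (F1) says that $\last_iX=V_i$ when $i$ is some $e_c$ or $z_j$, that $\last_iY=V_i$ when $i$ is some $e_c$ or is of type $v$, and that these spaces vanish otherwise. Condition (F2) says that
\begin{equation}\label{equation:F2}
\bigoplus_\lambda\low_\lambda X=\bigoplus_jV_{w_j}\oplus\bigoplus_cX_c,\qquad\bigoplus_\lambda\high_\lambda Y=\bigoplus_{i\text{ of type }u}V_i\oplus\bigoplus_cY_c,
\end{equation}
where, for every cell $c$, the spaces $X_c$ and $Y_c$ are complementary $m$-dimensional subspaces of $V_{e_c}\oplus V_{f_c}$.

\subsection{From covers to subspaces}

\begin{lemma}\label{lemma:CoverToPair}
If there is an exact $m$-cover, then there are subspaces $X,Y$ satisfying (F1) and (F2).
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_q$ be an exact $m$-cover. As $T_j$ is nonempty, we have $x_j\leq m$. Denote the standard basis of $V_i=k^m$ by $[i,1],\ldots,[i,m]$. For a cell $c=(j,a,\sigma)$, put
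$$J_c=\begin{cases}\{1,\ldots,x_j\}&\text{if }\sigma=+,\\ \{x_j+1,\ldots,m\}&\text{if }\sigma=-.\end{cases}$$

Let $X$ be spanned by the following vectors. First, take all $[e_c,\nu]$ with $\nu\notin J_c$. Next, for each $j$ and $\nu$, let $c_1,\ldots,c_g$ be the cells $c$ of the block $j$ with $\nu\in J_c$, in their given order. These are either all the positive or all the negative cells of the block. Take the vectors
$$[w_j,\nu]+[e_{c_1},\nu],\quad[f_{c_1},\nu]+[e_{c_2},\nu],\quad\ldots,\quad[f_{c_{g-1}},\nu]+[e_{c_g},\nu],\quad[f_{c_g},\nu]+[z_j,\nu].$$
In each of these sums, the first term has an earlier index and a strictly smaller weight than the second, by (O1) and the placement of $w_j$ and $z_j$. The last terms of all the spanning vectors therefore run exactly once through the vectors $[e_c,\nu]$ and $[z_j,\nu]$. Their terms of lowest weight run exactly once through the vectors $[w_j,\nu]$ and the given bases of the spaces
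$$X_c=\langle[f_c,\nu]\mid\nu\in J_c\rangle\oplus\langle[e_c,\nu]\mid\nu\notin J_c\rangle.$$

To define $Y$, we count the pairs $(c,\nu)$ such that $c$ lies in the band $(a,\sigma)$ and $\nu\notin J_c$. Their number is $\sum_{j:\,a\in T_j}(m-x_j)=m(d_a-1)$ if $\sigma=+$, and $\sum_{j:\,a\in T_j}x_j=m$ if $\sigma=-$. In both cases it equals $ms_{a,\sigma}$. We may thus use these pairs to label the basis vectors of type $u$ in this band as $u(c,\nu)$, and those of type $v$ as $v(c,\nu)$. Let $Y$ be spanned by all $[e_c,\nu]$ with $\nu\in J_c$, together with the vectors
$$u(c,\nu)+[e_c,\nu],\qquad[f_c,\nu]+v(c,\nu)\qquad(\nu\notin J_c).$$
In each of these sums, the first term has an earlier index and a strictly greater weight than the second. The last terms of the spanning vectors run exactly once through the vectors $[e_c,\nu]$ and the basis vectors of type $v$. Their terms of highest weight run exactly once through the basis vectors of type $u$ and the given bases of the spaces
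$$Y_c=\langle[e_c,\nu]\mid\nu\in J_c\rangle\oplus\langle[f_c,\nu]\mid\nu\notin J_c\rangle.$$
The spaces $X_c$ and $Y_c$ are complementary. Lemma \ref{lemma:Leading}(1) now gives (F1) and \eqref{equation:F2}.
\end{proof}

\subsection{From subspaces to covers}

Let $X,Y$ be any subspaces satisfying (F1) and (F2). For a cell $c$, let $\xi_c$ and $\eta_c$ be the ranks of the projections $X_c\to V_{f_c}$ and $Y_c\to V_{f_c}$. Since $X_c+Y_c=V_{e_c}\oplus V_{f_c}$, we have
\begin{equation}\label{equation:Coupling}
\xi_c+\eta_c\geq m.
\end{equation}

\begin{lemma}\label{lemma:Block}
If $c$ is a positive cell and $c'$ is a negative cell of the same block, then $\xi_c+\xi_{c'}\leq m$.
\end{lemma}

\begin{proof}
Choose a basis of $X$ as in Lemma \ref{lemma:Leading}(2), for the injective functions $h(i)=i$ and $h'(i)=i-n\ell_i$. We represent each basis vector by an arrow, which starts at the index of its $h$-leading term and ends at the index of its $h'$-leading term. Thus the arrow starts at the last index in the support of the vector, and ends at the last among the indices of lowest weight in the support. Every arrow $i\to i'$ satisfies
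\begin{equation}\label{equation:Arrow}
i'\leq i\qquad\text{and}\qquad\ell_{i'}\leq\ell_i.
\end{equation}
By (F1), exactly $m$ arrows start at each $e_b$ and at each $z_j$, where $b$ runs through the cells. By \eqref{equation:F2}, exactly $m$ arrows end at each $w_j$, while $\xi_b$ arrows end at $f_b$ and $m-\xi_b$ arrows end at $e_b$. No arrow starts or ends anywhere else.

In each block, as many arrows start as end, and by \eqref{equation:Arrow} no arrow passes to a later block. Hence every arrow stays within one block.

Let $j$ be the block of $c$ and $c'$. Let $Z$ consist of $f_c$, $f_{c'}$, $z_j$, both indices of every positive cell of this block after $c$, and both indices of every negative cell of this block after $c'$. An arrow ending in $Z$ must start in $Z$: it cannot connect cells of opposite signs, by (O2) and \eqref{equation:Arrow}, and it does not start before its end. If $Z$ contains $g$ complete cells, then $gm+\xi_c+\xi_{c'}$ arrows end in $Z$, whereas $gm+m$ arrows start in $Z$. The inequality follows.
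\end{proof}

\begin{lemma}\label{lemma:Band}
For every band $(a,\sigma)$, we have $\sum_{j:\,a\in T_j}\eta_{(j,a,\sigma)}\leq ms_{a,\sigma}$.
\end{lemma}

\begin{proof}
We construct arrows from a basis of $Y$ in the same way, now using $h(i)=i$ and $h'(i)=i+n\ell_i$. Every arrow $i\to i'$ satisfies $i'\leq i$ and $\ell_{i'}\geq\ell_i$. Exactly $m$ arrows start at each $e_c$ and at each index of type $v$. Exactly $m$ arrows end at each index of type $u$, while $\eta_c$ arrows end at $f_c$ and $m-\eta_c$ arrows end at $e_c$. No arrow starts or ends anywhere else.

In each band, as many arrows start as end, and no arrow passes to a band of smaller weights. Hence every arrow stays within one band. An arrow ending at $f_c$ cannot start at an index $e_b$: the cell $b$ would come after $c$ in the same band, and so $\ell_b>\ell_c$ by (O3). Thus all arrows ending at the indices $f_c$ of the band $(a,\sigma)$ start at indices of type $v$ in this band. There are $ms_{a,\sigma}$ arrows with such a starting point.
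\end{proof}

\begin{proposition}\label{proposition:Cover}
For the data of \S\ref{subsection:Construction}, the object $A^m$ has a filtration with factors $U_1^m,\ldots,U_n^m$ if and only if there is an exact $m$-cover.
\end{proposition}

\begin{proof}
By Proposition \ref{proposition:Linear} and Lemma \ref{lemma:CoverToPair}, it remains to construct an exact $m$-cover from subspaces $X,Y$ satisfying (F1) and (F2). Put
$$x_j=\max_{a\in T_j}\xi_{(j,a,+)}.$$
For $a\in T_j$, the inequality \eqref{equation:Coupling} and Lemma \ref{lemma:Block} give
$$m-\eta_{(j,a,+)}\leq\xi_{(j,a,+)}\leq x_j\leq m-\xi_{(j,a,-)}\leq\eta_{(j,a,-)}.$$
Fix $a$, and sum over the $d_a$ values of $j$ with $a\in T_j$. Lemma \ref{lemma:Band} yields
$$m=md_a-ms_{a,+}\leq\sum_{j:\,a\in T_j}x_j\leq ms_{a,-}=m.$$
Hence $x_1,\ldots,x_q$ is an exact $m$-cover.
\end{proof}

\section{Complexity and saturation}

\subsection{Lattice chains}\label{subsection:Lattices}

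In order to place the Horn problem in NP for an arbitrary ring $R$, we need to know that its answer does not depend on $R$. The argument is a standard one for double cosets; see \cite[\S4]{Haines03} for the case corresponding to $r=1$.

\begin{proposition}\label{proposition:Independent}
Whether a triple of objects of $\TT_r$ is exact depends only on the tops and lengths of their indecomposable summands, and not on $R$.
\end{proposition}

\begin{proof}
A finitely generated projective $\Lambda$-module with $N$ indecomposable summands can be viewed as a chain of lattices $E_0\subseteq\cdots\subseteq E_{r-1}\subseteq t^{-1}E_0$ in $K^N$, and isomorphisms between such modules are given by elements of $G=\GL_N(K)$. The module $P(a)$ is the chain in $K$ with $E_b=tR$ for $b<a$ and $E_b=R$ for $b\geq a$. For $\tau=(\tau_0,\ldots,\tau_{r-1})$ with sum $N$, let $P^\tau$ be the chain $P(0)^{\tau_0}\oplus\cdots\oplus P(r-1)^{\tau_{r-1}}$. Its stabilizer is $G_\tau=IW_\tau I$, where $I$ is the standard Iwahori subgroup and $W_\tau$ is the Young subgroup of type $\tau$. Let $\widetilde W$ be the group of monomial matrices whose nonzero entries are powers of $t$.

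Let $M$ be an object of $\TT_r$. There is an epimorphism $P^\tau\to M$ if and only if the top of $M$ is a summand of the top of $P^\tau$. In that case, the kernels of all such epimorphisms form a single $G_\tau$-orbit, by the uniqueness of projective covers and the Krull--Schmidt theorem. We may choose an epimorphism which maps some of the given summands of $P^\tau$ onto the indecomposable summands of $M$, and the others to zero. Its kernel is $wP^{\tau'}$ for some $w\in\widetilde W$ and some $\tau'$, both of which can be read off from $\tau$ and the list describing $M$.

Now let $P^\tau$ be the projective cover of $B$, with kernel $w_BP^{\tau''}$. The triple $(A,B,C)$ is exact if and only if there are submodules $P''\subseteq P'\subseteq P^\tau$ with
$$P^\tau/P'\cong C,\qquad P'/P''\cong A,\qquad P^\tau/P''\cong B.$$
For this, $P^\tau$ must map onto $C$, say with kernel $w_CP^{\tau'}$, and $P^{\tau'}$ must map onto $A$ with a kernel of the form $w_AP^{\tau''}$. These conditions do not involve $R$. When they hold, the triple is exact if and only if
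\begin{equation}\label{equation:Cosets}
w_B\in G_\tau\,w_C\,G_{\tau'}\,w_A\,G_{\tau''}.
\end{equation}
By \cite{IwahoriMatsumoto65}, the group $G$ is the disjoint union of the double cosets $IwI$ for $w\in\widetilde W$, and the elements of length zero normalize $I$. For a simple reflection $s$, the product $IsI\cdot IwI$ equals $IswI$ if $sw$ is longer than $w$, and $IswI\cup IwI$ otherwise. These rules hold over every discretely valued field, and they decide \eqref{equation:Cosets} in terms of $\widetilde W$ alone.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{theorem:Universal}
Fix $r\geq 2$. Given nonempty sets $T_1,\ldots,T_q$ with union $\{1,\ldots,p\}$, one can construct in polynomial time objects $A,B,C$ of $\TT_r$ such that
$$\Sigma(A,B,C)=\{m\geq 1\mid\text{there is an exact $m$-cover}\}.$$
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:Perpendicular}, we may assume that $r=2$. Take the data of \S\ref{subsection:Construction}. Every $U_i$ is annihilated by $t^L$. Indeed, $U(\ell;\varepsilon,\delta)$ is annihilated by $t^{\ell+\delta}$, and the greatest weight $L$ is taken only by an index $z_j$, for which $\delta=0$. The objects of \eqref{equation:UA} and \eqref{equation:BC} are
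$$A=\bigoplus_{i=1}^nU(\ell_i;\varepsilon'_i,\delta'_i),\qquad B=\bigoplus_{i=1}^nU\bigl((n-i)L+\ell_i;\varepsilon_i,\delta_i\bigr),\qquad C=\bigoplus_{i=1}^{n-1}U\bigl((n-i)L;\delta_i,\delta_i\bigr).$$
They have length $O(n^3)$ and can be written down in polynomial time. The description of $\Sigma(A,B,C)$ follows from Propositions \ref{proposition:Filtration} and \ref{proposition:Cover}.
\end{proof}

\begin{example}
The sets $\{1,2\}$, $\{2,3\}$, $\{1,3\}$ admit an exact $m$-cover if and only if $m$ is even. They give objects $A,B,C$ of $\TT_2$, with $42$, $42$ and $41$ indecomposable summands, such that $(A^m,B^m,C^m)$ is exact precisely for even $m$.
\end{example}

\begin{proof}[Proof of Corollary \ref{corollary:Introduction}]
(1) Deciding whether there is an exact $1$-cover is NP-complete \cite{Karp72}, so the Horn problem is NP-hard by Theorem \ref{theorem:Universal}. To see that it lies in NP, we may take $R=\mathbb{F}_2[[t]]$ by Proposition \ref{proposition:Independent}. The matrices over $\mathbb{F}_2$ of the two maps in a short exact sequence then form a certificate of polynomial size, which is checked by linear algebra.

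(2) The empty set is $\Sigma(0,S_0,0)$. A nonempty semigroup of positive integers is finitely generated, say by $g_1,\ldots,g_s$. Take the ground set consisting of an element $\ast$ and all pairs $(i,b)$ with $1\leq i\leq s$ and $1\leq b\leq g_i$, and consider its subsets
$$T_{i,b}=\{\ast,(i,b)\},\qquad T'_i=\{(i,1),\ldots,(i,g_i)\}.$$
An exact $m$-cover consists of nonnegative integers $y_{i,b}$ and $y'_i$ with $y_{i,b}+y'_i=m$ for all $i,b$, and $\sum_{i,b}y_{i,b}=m$. The first equations force $y_{i,b}$ to have a value $y_i$ independent of $b$, and the last one becomes $\sum_ig_iy_i=m$. Conversely, a nonnegative integer solution of this equation has $y_i\leq m$, and gives an exact $m$-cover with $y'_i=m-y_i$. Now apply Theorem \ref{theorem:Universal}.
\end{proof}

\begin{remark}\label{remark:NoInequalities}
Record a triple of objects by the vector of multiplicities of their indecomposable summands. For $r\geq 2$, there is a triple with $\Sigma=\{2,3,4,\ldots\}$. Its vector lies both in the convex cone and in the group generated by the exact triples, although the triple is not exact. Hence the exact triples are not the intersection of a convex cone with a subgroup. Moreover, there is no $N\geq 1$ such that every nonempty set $\Sigma(A,B,C)$ contains $N$, as the multiples of $N+1$ show.
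\end{remark}

\begin{remark}
Instead of taking direct sums, one may scale a triple in $\TT_2$ by replacing every summand $U(\ell;\varepsilon,\delta)$ by $U(s\ell;\varepsilon,\delta)$, for some $s\geq 1$. This does not make the problem easier. The arguments of \S\ref{section:Covers} use only the relative order of the weights, so we may replace $\ell_i$ and $L$ by $s\ell_i$ and $sL$. For every $s$, the scaled triple is thus exact if and only if there is an exact $1$-cover. In particular, it is NP-hard to decide whether a triple becomes exact after some such scaling.
\end{remark}

\begin{remark}
For $r=2$, each of the three groups in \eqref{equation:Cosets} is the parahoric subgroup of a vertex or an edge of the Bruhat--Tits building of $\GL_N(K)$. Deciding such a relation between double cosets, with $N$ part of the input, is therefore NP-hard. When all three groups belong to vertices, it is the polynomial time problem of Theorem \ref{theorem:RankOne}.
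\end{remark}

\begin{remark}\label{remark:OtherCategories}
A fully faithful exact functor between abelian categories preserves the sets $\Sigma(A,B,C)$. Theorem \ref{theorem:Universal} thus holds in every abelian category which contains a tube of rank at least two as a full exact subcategory, the objects being specified by their summands in that tube. Examples are the representations of a Euclidean quiver with at least three vertices \cite{DlabRingel76}, the coherent sheaves on a weighted projective line with a nontrivial weight \cite{GeigleLenzing87}, and the big tubes of \cite{vanRoosmalen12}, which are directed unions of tubes of unbounded rank. All tubes of the Kronecker quiver have rank one, and our argument does not apply to it.
\end{remark}

\end{document}
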